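\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pb}{\bar p}
\newcommand{\Gb}{\overline G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.\ }}

\title{The epidemic threshold of a stochastic PDE on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

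\begin{document}
\maketitle

\begin{abstract}
The stochastic partial differential equation (SPDE) $\partial_tu=\alpha\Delta u+\beta u-\delta u^2+\sqrt{\gamma u}\,\dot W$ is the continuum version of the contact process. Fan \cite{Fan} asked whether it has a threshold infection rate $\beta_c\in(0,\infty)$ on a metric graph, and how $\beta_c$ depends on the geometry. We show that the threshold exists on every connected infinite graph with bounded degrees and edge lengths bounded below. We bound it on both sides by $\delta\gamma$ times truncated Green functions, with constants that depend neither on the graph nor on the parameters. The two bounds match on all vertex-transitive graphs, and they give the order $(\delta\gamma)^{2/(4-d_s)}$ on fractal graphs of spectral dimension $d_s<2$. On every quasi-transitive graph of superlinear growth we find the exact asymptotics of $\beta_c$ as $\delta\gamma\to0$. The main tool is a renormalization of Laplace functionals that needs only self-duality and decay of the return density, and uses no decomposition of space into blocks.
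\end{abstract}

\section{Introduction}

An SPDE on a metric graph describes a noisy density that lives on a network of one-dimensional channels. Such equations were introduced by Cerrai and Freidlin \cite{CF}, and Fan \cite{Fan} obtained those of Wright--Fisher type from biased voter models. A graph is locally one-dimensional, so space-time white noise needs no renormalization on it. At large scales it can look like a lattice of any dimension, a tree or a fractal. This makes graphs a good setting in which to ask how the shape of a habitat affects a population.

Our subject is the spread of an infection through such a network. The density of infected hosts is modeled by
\begin{equation}\label{contact}
\partial_tu=\alpha\Delta u+\beta u-\delta u^2+\sqrt{\gamma u}\,\dot W
\end{equation}
on the edges, with Kirchhoff conditions at the vertices. Here $\alpha,\delta,\gamma>0$ and $\beta\ge0$. On the line, \eqref{contact} is the scaling limit of long range contact processes \cite{MT95}. If either the noise or the competition is removed, the infection can survive for every $\beta>0$. A positive threshold is thus a joint effect of the two.

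\head{Main question and significance} Problem 2 of \cite{Fan} asks for a proof that \eqref{contact} has a threshold $\beta_c\in(0,\infty)$ on a graph $\Gamma$, and for {\bf an estimate of $\beta_c$ in terms of the geometry of $\Gamma$}. A heuristic suggests the answer. Let $G_t(x)=\int_0^tp_s(x,x)\,ds$, where $p$ is the heat kernel. An infected individual at $x$ sees its own relatives, born during the last $t$ units of time, at density about $\gamma G_t(x)/2$. They kill it at rate $\delta\gamma G_t(x)/2$. The relevant time scale is $1/\beta$, so one expects
\begin{equation}\label{heur}
\beta_c\approx\kappa\,G_{1/\beta_c},\qquad\text{where }\ \kappa:=\delta\gamma/2 .
\end{equation}
This paper proves precise forms of \eqref{heur}.

\head{Known results} Mueller and Tribe \cite{MT94} proved that the threshold exists on $\Gamma=\RR$, where scaling makes it a constant times $\kappa^{2/3}\alpha^{-1/3}$. For particle systems on $\ZZ^d$, analogues of \eqref{heur} are known up to constants from Bramson, Durrett and Swindle \cite{BDS} and Konno \cite{Konno}. Sharp constants were found by Durrett and Perkins \cite{DP} and Berezin and Mytnik \cite{BM}. Logistic Feller diffusions on lattices were studied in \cite{Eth,HW}. The usual proof of survival compares the process with oriented percolation of space-time boxes. It needs regions in which the diffusion stays for a while and which it then fills. A general graph offers no such regions, and constants obtained in this way depend on the graph.

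\head{More related work} Comparison principles for SPDE on metric measure spaces are given by Fan, Sun and Yang \cite{FSY}. Equation \eqref{contact} on $\RR$ is self-dual \cite{HT}. We use a discrete form of this duality and pass to the limit by Mytnik's method of approximating duals \cite{Myt}. Athreya and Swart \cite{AS} proved survival of contact processes on the hierarchical group by an iterated renormalization, which relies on the nested blocks of that group.

\head{Mathematical contributions}
\begin{enumerate}
\item Theorem \ref{T1} shows that the threshold exists and gives {\bf upper and lower bounds with absolute constants}. It assumes no symmetry, volume doubling or Poincar\'e inequality at large scales.
\item Theorem \ref{T2} gives the {\bf exact asymptotics} of $\beta_c$ when the Green function varies slowly. This covers periodic networks in dimension $d\ge2$ and all regular trees of degree at least three.
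\item Theorem \ref{T3} is a survival criterion for self-dual systems on an abstract measure space. It replaces the comparison with oriented percolation.
\end{enumerate}

Sections \ref{S:pre} and \ref{S:chain} introduce the equation and a discrete approximation, and Section \ref{S:main} states the results. Heat kernel estimates are in Section \ref{S:HK} and the renormalization is in Section \ref{S:RG}. Sections \ref{S:surv} and \ref{S:ext} give criteria for survival and extinction, which are combined in Section \ref{S:pf}. The Appendix treats the convergence of the approximation and lists open problems.

\section{Diffusions and the contact SPDE on metric graphs}\label{S:pre}

Let $\Gamma$ be a metric graph with distance $d$ and length measure $m$. We write $\ip{f,g}=\int fg\,dm$, and use the same brackets for the integral of a function against a measure. Let $\mathcal C_c^+$ be the set of non-negative continuous functions with compact support.

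\begin{assumption}\label{A}
The graph $\Gamma$ is connected and has infinite total length. Its degrees are bounded, and its edge lengths are bounded away from zero.
\end{assumption}

This assumption is in force throughout. For infinite graphs it is weaker than Assumption 1 of \cite{Fan}, and it allows exponential volume growth.

\head{Heat kernel} Let $X$ be the diffusion with Dirichlet form $\mathcal E(f)=\alpha\int|\nabla f|^2dm$ on $L^2(m)$. Its generator is $\alpha\Delta$ with Kirchhoff conditions. Denote its semigroup by $P_t$ and its symmetric transition density by $p_t(x,y)$. Balls grow at most exponentially, so $X$ is conservative. Volume doubling and the Poincar\'e inequality hold uniformly on balls of radius at most one. By \cite{Sturm}, for each $T$ there are therefore $C,\chi>0$ such that, for $t,t'\le T$,
\begin{gather}
C^{-1}t^{-1/2}e^{-Cd(x,y)^2/t}\le p_t(x,y)\le Ct^{-1/2}e^{-d(x,y)^2/(Ct)},\label{gauss}\\
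|p_t(x,y)-p_{t'}(x',y)|\le C(t\wedge t')^{-(1+\chi)/2}\big(|t-t'|^{1/2}+d(x,x')\big)^\chi.\label{holder}
\end{gather}
The geometric mean of the two upper bounds shows that $(t,x)\mapsto p_t(x,\cdot)$ is also H\"older continuous in $L^1(m)$, with a constant polynomial in $1/t$. In particular, for bounded $f$,
\begin{equation}\label{riemann}
h\sum_{0\le i<T/h}P_{ih}f\longrightarrow\int_0^TP_sf\,ds\quad\text{uniformly on $\Gamma$ as $h\to0$.}
\end{equation}
The constants in \eqref{gauss}--\eqref{holder} depend on $\Gamma$. They will not enter the bounds of Theorem \ref{T1}.

\head{Green functions} The function $\pb(t):=\sup_xp_t(x,x)=\sup_{x,y}p_t(x,y)$ is non-increasing. Put
\[
G_t(x)=\int_0^tp_s(x,x)\,ds,\qquad \Gb(t)=\int_0^t\pb(s)\,ds .
\]
We also need the extreme values of $G_t$ averaged along the diffusion:
\[
G^-(t)=\inf_x\frac1t\int_0^tP_sG_t(x)\,ds,\qquad G^+(t)=\sup_x\frac1t\int_0^tP_sG_t(x)\,ds .
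\]
Thus $0<G^-\le G^+\le\Gb<\infty$. Define $T_*\in(0,\infty)$ by
\begin{equation}\label{Tstar}
\kappa\,T_*\,\Gb(T_*)=1 .
\end{equation}

\head{The SPDE} Let $\sigma=\sqrt\kappa$. Multiplying $u$ by $\delta/\sigma$ turns \eqref{contact} into
\begin{equation}\label{spde}
\partial_tu=\alpha\Delta u+\beta u-\sigma u^2+\sqrt{2\sigma u}\,\dot W,
\end{equation}
and we work with this form from now on. Write $K_t=e^{\beta t}P_t$ and $k_t=e^{\beta t}p_t$.

\begin{definition}
A \emph{solution} started from $u_0\in\mathcal C_c^+$ is a non-negative continuous adapted field $u$, on some filtered space carrying a white noise $W$, such that $\sup_{t\le T,\,x}\E u_t(x)^2<\infty$ for all $T$ and
\begin{equation}\label{mild}
u_t(x)=K_tu_0(x)-\sigma\int_0^tK_{t-s}(u_s^2)(x)\,ds+\int_0^t\!\!\int_\Gamma k_{t-s}(x,y)\sqrt{2\sigma u_s(y)}\,W(dy\,ds).
\end{equation}
It \emph{dies out} if $u_t\equiv0$ for all large $t$, and \emph{survives} otherwise.
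\end{definition}

Integrating \eqref{mild} shows that $e^{-\beta t}\ip{u_t,1}$ is a non-negative supermartingale. Hence $0$ is absorbing, and the survival probability is $\lim_{t\to\infty}\PP(u_t\not\equiv0)$.

\section{Rescaled Poisson chain}\label{S:chain}

For $\eps>0$ and an integrable $f\ge0$, let $F_\eps f$ be the random measure $\eps\Pi$, where $\Pi$ is a Poisson process with intensity $\eps^{-2}(1-e^{-\eps f})\,m$. For $g\ge0$,
\begin{equation}\label{B}
\E e^{-\ip{F_\eps f,g}}=e^{-B_\eps(f,g)},\qquad B_\eps(f,g):=\eps^{-2}\ip{1-e^{-\eps f},\,1-e^{-\eps g}}.
\end{equation}
The form $B_\eps$ is symmetric, non-increasing in $\eps$, and at most $\ip{f,g}$.

Fix a time step $h>0$ and sizes $\eps_1,\eps_2,\dots>0$. The \emph{chain} started from a finite measure $\mu$ is defined by
\begin{equation}\label{chain}
\mu_0=\mu,\qquad U_j=K_h\mu_{j-1}=\int k_h(\cdot,y)\,\mu_{j-1}(dy),\qquad \mu_j=F_{\eps_j}U_j,
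\end{equation}
with fresh randomness at each step. A function $f$ is identified with the measure $f\,m$. Note that $\E U_j\le K_{jh}\mu$. Unless we say otherwise, all sizes equal
\[
\eps:=2\sigma h .
\]
Then $F_\eps f$ has mean about $f-\sigma hf^2$ and variance density about $2\sigma hf$, in agreement with \eqref{spde}.

\section{Main results}\label{S:main}

\subsection{Existence and size of the threshold}

\begin{theorem}\label{T1}
Let $\Gamma$ satisfy Assumption \ref{A}. There is $\beta_c=\beta_c(\Gamma,\alpha,\kappa)\in(0,\infty)$ such that, for every non-zero $u_0\in\mathcal C_c^+$, a solution of \eqref{contact} dies out almost surely if $0\le\beta<\beta_c$, and survives with positive probability if $\beta>\beta_c$. Moreover,
\begin{equation}\label{main}
c_1\,\kappa\,G^-(T_*)\le\beta_c\le C_1\,\kappa\,\Gb(T_*),
\end{equation}
where $c_1,C_1\in(0,\infty)$ are absolute constants.
\end{theorem}

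The right side of \eqref{main} equals $C_1/T_*$. So $\beta_c\asymp1/T_*$ whenever the return densities at different points are comparable. On transitive graphs no further dependence on the graph appears.

\begin{corollary}\label{C1}
There is an absolute constant $C$ such that $C^{-1}\le\beta_cT_*\le C$ for every infinite connected locally finite vertex-transitive graph with unit edge lengths, and all $\alpha,\delta,\gamma>0$.
\end{corollary}

\begin{example}[Fractal graphs]
Suppose that $p_t(x,x)\asymp t^{-d_s/2}$ uniformly in $x$ and $t\ge1$, with $d_s<2$. Then \eqref{main} gives $\beta_c\asymp\kappa^{2/(4-d_s)}$ for $\kappa\le1$. The Sierpi\'nski gasket graph has $d_s=\log9/\log5$.
\end{example}

\subsection{Sharp asymptotics}

\begin{theorem}\label{T2}
Fix $\alpha$ and a graph $\Gamma$ satisfying Assumption \ref{A}. Suppose that, as $t\to\infty$,
\begin{equation}\label{slow}
t\,\pb(t)/\Gb(t)\to0,\qquad G^-(t)/G^+(t)\to1,\qquad \liminf G^-(t)/\Gb(t)>0 .
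\end{equation}
Then $\beta_c\sim\kappa\,G^+(T_*)$ as $\kappa\to0$.
\end{theorem}

Call $\Gamma$ \emph{quasi-transitive} if its edges have finite length and fall into finitely many orbits under its isometric automorphisms. For a bounded invariant function $f$, the functions $P_sf$ then converge to a constant $\pi(f)$ as $s\to\infty$ (Lemma \ref{L:hom}). Let $\mathcal R(x)$ be the effective resistance from $x$ to infinity, with unit resistance per unit length.

\begin{corollary}\label{C2}
Let $\Gamma$ be quasi-transitive and let $\kappa=\delta\gamma/2\to0$.
\begin{enumerate}
\item[(i)] If $\Gamma$ has linear volume growth, then $\beta_c\asymp\kappa^{2/3}$.
\item[(ii)] If $\Gamma$ has quadratic volume growth, then $\beta_c\sim\kappa\,\pi(G_{1/\kappa})\asymp\kappa\log(1/\kappa)$.
\item[(iii)] In all other cases, $\beta_c\sim\kappa\,\pi(\mathcal R)/\alpha$.
\end{enumerate}
\end{corollary}

\begin{example}[Trees and the square grid]
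Consider the $k$-regular tree with unit edges, $k\ge3$, and put $r=1/(k-2)$. At position $s\in[0,1]$ on an edge, $\mathcal R=(s+r)(1-s+r)/(1+2r)$, and $\pi$ is the uniform average over $s$. Hence
\[
\beta_c\sim\frac{k^2+2k-2}{12\,k(k-2)}\cdot\frac{\delta\gamma}{\alpha}.
\]
On the metric graph of $\ZZ^2$, the local central limit theorem gives $p_t(x,x)\sim1/(4\pi\alpha t)$. Hence
\[
\beta_c\sim\frac{\delta\gamma}{8\pi\alpha}\,\log\frac1{\delta\gamma}.
\]
\end{example}

\begin{remark}[Scope]
If different parts of $\Gamma$ have different dimensions, the two sides of \eqref{main} can have different orders; see Problem \ref{P1}. We make no claim about $\beta=\beta_c$.
\end{remark}

\subsection{Duality and approximation}

All our estimates are made for the chain, uniformly in small $h$. The next two lemmas are the link with the SPDE.

\begin{lemma}[Duality]\label{L:dual}
For finite measures $\mu,\nu$, the quantity $\E e^{-\ip{U_n,\nu}}$ is unchanged if $\mu$ and $\nu$ are exchanged and the sequence $\eps_1,\dots,\eps_{n-1}$ is reversed. It is non-increasing in $\mu$, $\nu$ and $\beta$, and non-decreasing in each $\eps_j$.
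\end{lemma}

\begin{proof}
Let $(V_j,\nu_j)$ be an independent chain started from $\nu$, with the reversed sizes. By \eqref{B}, for $1\le j<n$,
\[
\E e^{-\ip{\mu_j,K_h\nu_{n-j-1}}}=\E e^{-B_{\eps_j}(U_j,V_{n-j})}=\E e^{-\ip{\mu_{j-1},K_h\nu_{n-j}}}.
\]
These identities lead from $\E e^{-\ip{U_n,\nu}}$ to $\E e^{-\ip{\mu,V_n}}$, which gives the symmetry and the monotonicity in $\mu,\nu$. The middle expression gives monotonicity in $\eps_j$. The outer ones give monotonicity in $\beta$, if we raise $\beta$ in one step at a time.
\end{proof}

\begin{lemma}[Approximation]\label{L:approx}
For each $u_0\in\mathcal C_c^+$, equation \eqref{spde} has a solution. If $u$ is any solution and $U$ is the chain started from $u_0$, then for every bounded continuous $\phi\ge0$,
\[
\E e^{-\ip{U_n,\phi}}\to\E e^{-\ip{u_t,\phi}}\qquad\text{as $h\to0$ and $nh\to t$.}
\]
In particular, the law of $u_t$ is the same for all solutions.
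\end{lemma}

Lemma \ref{L:approx} is proved in the Appendix.

\bigskip\noindent{\bf\Large Proofs. } We begin with the heat kernel. Lemma \ref{L:nash} is the step that turns connectedness and infinite length into a quantitative estimate.

\section{Heat kernel estimates uniform over graphs}\label{S:HK}

It is convenient to measure volume by $m_*=m/\kappa$. Write $[f,g]=\int fg\,dm_*$ and, for $f\ge0$, $|f|=[f,1]$. A \emph{kernel} is an operator $Rf(x)=\int r(x,y)f(y)\,m_*(dy)$ with $r\ge0$ and $R1=R^*1=1$. We put $\|R\|=\sup r$. For instance, $\|P_t\|=\kappa\pb(t)$.

\subsection{Decay of products of kernels}

\begin{lemma}\label{L:nash}
There is an absolute constant $H\ge1$ such that, if $\kappa\Gb(1)\le1$ and $Q$ is any symmetric kernel, then $\|(P_1Q)^n\|\le Hn^{-1/2}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $g=\sup_x\int_0^\infty e^{-t}p_t(x,x)\,dt$, so that $g\le2/\kappa$. The resolvent density is the reproducing kernel of $\mathcal E+\|\cdot\|_2^2$. Hence $\|f\|_\infty^2\le g(\mathcal E(f)+\|f\|_2^2)$ on the domain of $\mathcal E$, with norms taken in $L^2(m)$.

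Let $f\ge0$ lie in this domain, with $\sup f=1$. Since $\Gamma$ is connected and has infinite length, $f$ takes every value in $(0,1)$. Cut $(\frac12,1)$ into $N$ equal intervals with midpoints $s_j$, and put $f_j=(\frac1{4N}-|f-s_j|)_+$. Each $f_j$ attains the value $1/(4N)$, and the sets $\{f_j>0\}$ are disjoint subsets of $\{f>\frac12\}$. Summing the inequality over the $f_j$ gives
\[
\frac{N}{16N^2}\le g\Big(\mathcal E(f)+\frac{4\|f\|_2^2}{16N^2}\Big).
\]
By homogeneity, $\|f\|_\infty^2\le16Ng\,(\mathcal E(f)+N^{-2}\|f\|_2^2)$ for all $f\ge0$ in the domain. Take $f=p_t(x,\cdot)$ with $t=N^2$. The spectral theorem gives $\|f\|_2^2\le p_t(x,x)$ and $\mathcal E(f)\le p_t(x,x)/t$. Therefore
\begin{equation}\label{decay}
\kappa\,\pb(N^2)\le64/N\qquad(N=1,2,\dots).
\end{equation}

The rest is Nash's argument. Let $f\ge0$ with $|f|=1$ and $v:=[f,f]\le1$, and take $N=\lceil128/v\rceil$. The function $s\mapsto[P_sf,P_sf]$ is convex, and by \eqref{decay} it is at most $v/2$ at $s=N^2$. So $[P_1f,P_1f]\le v-v/(2N^2)\le v-v^3/C$. Thus an application of $P_1$ increases $v^{-2}$ by an absolute amount, while an application of $Q$ does not decrease it. Also $[P_1f,P_1f]\le\kappa\pb(2)\le1$ for every $f\ge0$ with $|f|=1$. It follows that each row and each column $f$ of the density of $(P_1Q)^n$ satisfies $[f,f]\le Cn^{-1/2}$. For $n\ge2$, split $(P_1Q)^n$ into two nearly equal powers and apply Cauchy--Schwarz. For $n=1$, use $\|P_1Q\|\le\kappa\pb(1)\le1$.
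\end{proof}

\subsection{Homogeneous graphs}

The next lemma is needed only for the two corollaries.

\begin{lemma}\label{L:hom}
\begin{enumerate}
\item[(a)] If $\Gamma$ is vertex-transitive with unit edges, then $\Gb(t)\le CG^-(t)$ for all $t>0$, with $C$ absolute.
\item[(b)] If $\Gamma$ is quasi-transitive, then $\pb(t)\le Cp_t(x,x)$ for all $t,x$, with $C=C(\Gamma,\alpha)$. The limits $\pi(f)$ exist, and $G^\pm(t)=\pi(G_t)+O(\Gb(t)/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By a time change we may take $\alpha=1$. All constants here are absolute. Integration along a ray gives $\|f\|_\infty^2\le2\|f\|_2\|\nabla f\|_2$, and hence $\pb(t)\le2/\sqrt t$. The distance from $X$ to the vertex set is a reflected Brownian motion on $[0,\frac12]$. So, in expectation, $X$ spends a fraction at least $1/C$ of $[0,t]$ at distance at least $(\sqrt t\wedge1)/4$ from the vertices. At such points $G_t\ge(\sqrt t\wedge1)/C$, by comparison with the motion killed at the vertices. Thus $G^-(t)\ge(\sqrt t\wedge1)/C$, which settles the case $t\le1$.

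Let $t\ge1$ and let $o$ be a vertex. Splitting according to whether $X$ meets a vertex by time $t/2$ gives $\|p_t(y,\cdot)\|_2\le\|p_{t/2}(o,\cdot)\|_2+Ce^{-t/C}$. Hence $\Gb(t)\le4G_t(o)+C$. Next, $G_t(y)$ is comparable to
\[
\int_0^\infty e^{-s/t}p_s(y,y)\,ds=\sup\{f(y)^2:\ \mathcal E(f)+\|f\|_2^2/t\le1\},
\]
whose square root varies by at most $1$ along an edge. So $G_t(o)\le CG_t(y)+C$ for all $y$. Altogether, $\Gb(t)\le CG^-(t)+C\le C'G^-(t)$.

(b) Every orbit meets a fixed ball $D$. By \eqref{gauss} there is $s\in(0,1)$ with $p_1(x,\cdot)\ge C^{-1}p_s(y,\cdot)$ for $x,y\in D$. So $C^2p_t(x,x)\ge p_{t-2+2s}(y,y)\ge p_t(y,y)$ for $t\ge2$. For $t\le2$, use \eqref{gauss} directly. Also, $P_1f\ge C^{-1}\int_Df\,dm$ everywhere if $f\ge0$ is invariant. By Doeblin's argument, $\|P_sf-\pi(f)\|_\infty\le Ce^{-s/C}\|f\|_\infty$ for bounded invariant $f$. Apply this to $f=G_t$.
\end{proof}

\section{Renormalization without blocks}\label{S:RG}

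This section uses nothing about $(\Gamma,m_*)$ except that it is a $\sigma$-finite measure space.

\subsection{A lower tail inequality}

The following concentration bound is of a familiar type. Its useful feature is that the loss appears as a factor in the intensity, where population growth can make up for it.

\begin{lemma}\label{L:poi}
Let $\Pi$ and $\Pi'$ be Poisson processes with finite intensities $\lambda$ and $e^{-b}\lambda$. Let $Z\ge0$ be a function of finite configurations such that $D_xZ(\omega):=Z(\omega+\delta_x)-Z(\omega)\in[0,b]$ for all $\omega,x$. Then $\E e^{-Z(\Pi)}\le e^{-\E Z(\Pi')}$.
\end{lemma}

\begin{proof}
Give the points of $\Pi$ independent uniform arrival times in $[0,1]$, and let $\Pi_s$ consist of those that have arrived by time $s$. Put $Z_s(\omega)=\E Z(\omega+\Pi'_s)$, where $\Pi_s'$ is Poisson with intensity $(1-s)e^{-b}\lambda$. Then
\[
\frac d{ds}\E e^{-Z_s(\Pi_s)}=\E\Big[e^{-Z_s(\Pi_s)}\int\big(e^{-D_xZ_s}-1+e^{-b}D_xZ_s\big)(\Pi_s)\,\lambda(dx)\Big]\le0,
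\]
since $1-e^{-z}\ge e^{-b}z$ on $[0,b]$. Compare $s=0$ with $s=1$.
\end{proof}

\subsection{The renormalization theorem}

Let $\cK$ be the set of integrable functions from $\Gamma$ to $[0,1]$. Let $\cW$ be a family of random maps from $\cK$ to $\cK$, that is, of Markov transition kernels. Maps are always composed using independent randomness. We assume that $\cW$ is closed under composition, and that each $w\in\cW$ has a dual $w^*\in\cW$:
\begin{equation}\label{wdual}
\E e^{-[w\rho,\psi]}=\E e^{-[\rho,w^*\psi]}\qquad(\rho,\psi\in\cK).
\end{equation}
In particular, this quantity is non-increasing in both $\rho$ and $\psi$.

\begin{definition}
Let $R$ be a kernel. A map $w\in\cW$ \emph{attains} $(R,c,\Lambda)$ if
\[
\E e^{-[w\rho,\psi]}\le e^{-\Lambda[R\rho,\psi]}\qquad\text{for all $\rho,\psi\in\cK$ with $\rho,\psi\le c$.}
\]
\end{definition}

Applying the definition to $c\rho$ and $c\psi$, we see that
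\begin{equation}\label{scale}
\text{if $w$ attains $(R,c,\Lambda)$ with $c\le1$, then $w$ attains $(R,1,c^2\Lambda)$.}
\end{equation}

Fix $H\ge1$. We say that $(\mathrm H_c)$ holds if there are $w_1,w_2\in\cW$, kernels $R_1,R_2$ and $\eta\in(0,1]$ such that
\begin{gather*}
w_1\text{ attains }(R_1,1,\eta),\qquad w_2\text{ attains }(R_2,c,25/\eta),\\
\|R_1\|\le c^9,\qquad\|(R_1R_2)^n\|\le Hn^{-1/2}\ \text{ for all }n\ge1 .
\end{gather*}
In words, $w_1$ spreads out every profile at the price of a factor $\eta$, and $w_2$ more than recovers this factor on small profiles.

\begin{theorem}\label{T3}
There is $c_0=c_0(H)>0$ such that, if $(\mathrm H_c)$ holds for some $c\le c_0$, then:
\begin{enumerate}
\item[(a)] $(\mathrm H_{c^4})$ holds.
\item[(b)] For every $i\ge1$ there is $w^{(i)}\in\cW$ such that
\[
\PP\big(|w^{(i)}\rho|\ge2^ic^{-2}\big)\ge3/4\qquad\text{whenever $\rho\in\cK$ and $|\rho|\ge c^{-2}$.}
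\]
The map $w^{(i)}$ is a composition of at least $i$ factors, each equal to $w_1$ or $w_2$, in a pattern that depends only on $c$, $H$ and $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w=w_1w_2$, $R=R_1R_2$, $N=c^{-4}$ and $L=\lceil H^2c^{-72}\rceil$. Choose $c_0\le1/200$ such that $Le^{-N}\le\frac12$ for all $c\le c_0$.

\head{Step 1: comparison with a Poisson field} For $\rho\in\cK$ with $\rho\le c$, define
\[
Y\rho=\frac\eta c\sum_{z\in\Pi}r_1(\cdot,z),\qquad\Pi\text{ Poisson with intensity }\frac{25c}{\eta}(R_2\rho)\,m_*,
\]
where $r_1$ is the density of $R_1$. Then $\E Y\rho=25R\rho$. Let $\psi\in\cK$ be arbitrary, and put $\tilde\psi=c(1-e^{-\eta R_1^*\psi/c})$. This function is at most $c$ and at most $\eta R_1^*\psi$. Using first the property of $w_1$ and then that of $w_2$,
\begin{equation}\label{compare}
\E e^{-[w\rho,\psi]}\le\E e^{-[w_2\rho,\,\eta R_1^*\psi]}\le\E e^{-[w_2\rho,\tilde\psi]}\le e^{-(25/\eta)[R_2\rho,\tilde\psi]}=\E e^{-[Y\rho,\psi]}.
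\end{equation}

\head{Step 2: truncation costs very little} Let $\ell\in[c^4,c]$ and $\lambda\in\{1,2\}$. We claim that
\begin{equation}\label{trunc}
\E e^{-[(Y\rho)\wedge\lambda\ell,\,\psi]}\le\exp\big(-\lambda(1-e^{-N})[R\rho,\psi]\big)\qquad\text{if $\rho\le\ell$ and $\psi\le c$.}
\end{equation}
Adding a point to $\Pi$ increases $[(Y\rho)\wedge\lambda\ell,\psi]$ by at most $\eta\le1$. By Lemma \ref{L:poi}, it is enough to show that
\[
\E[Y'(x)\wedge\lambda\ell]\ge\lambda(1-e^{-N})R\rho(x)\quad\text{for every }x,
\]
where $Y'$ is defined like $Y\rho$ with the intensity divided by $e$.

We may assume that $s:=R\rho(x)/\ell\in(0,1]$. The variable $Y'(x)$ is compound Poisson. Its jumps are at most $c^8\le\ell/N$, and its mean is $(25/e)\ell s\ge4\lambda\ell s$. So it stochastically dominates $\xi_s$, where $\xi$ is a compound Poisson process with jumps in $[0,\ell/N]$ and $\E\xi_1=4\lambda\ell$. The function $t\mapsto\E[\xi_t\wedge\lambda\ell]$ is concave, because $\xi$ increases and the increments of $z\mapsto z\wedge\lambda\ell$ decrease. Hence $\E[\xi_s\wedge\lambda\ell]\ge s\lambda\ell\,\PP(\xi_1\ge\lambda\ell)$. Finally,
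\[
\PP(\xi_1<\lambda\ell)\le e^{\lambda N}\,\E e^{-N\xi_1/\ell}\le\exp\big(\lambda N-4(1-e^{-1})\lambda N\big)\le e^{-N}.
\]
This proves \eqref{trunc}.

\head{Step 3: iteration} Let $j\le L$ be a non-negative integer with $\ell_0:=2^{-j}c\ge c^4$. Put $\ell_i=(2^i\ell_0)\wedge c$ for $i\le L$, so that $\ell_L=c$. Fix $\psi\le\ell_0$ and set
\[
\psi_i=\frac c{\ell_i}(1-e^{-N})^{L-i}(R^*)^{L-i}\psi .
\]
Note that $\psi_i\le c$. We show by downward induction on $i$ that
\begin{equation}\label{induct}
\E e^{-[w^{L-i}\rho,\psi]}\le e^{-[\rho,\psi_i]}\qquad\text{for all }\rho\le\ell_i .
\end{equation}
This is trivial for $i=L$. Assume it for $i$, let $\rho\le\ell_{i-1}$, and let $\Psi=(w^{L-i})^*\psi$ be independent of everything else. Since $\Psi\in\cK$, we may use it as the test function in \eqref{compare}. This gives
\[
\E e^{-[w^{L-i}w\rho,\psi]}=\E e^{-[w\rho,\Psi]}\le\E e^{-[(Y\rho)\wedge\ell_i,\Psi]}\le\E e^{-[(Y\rho)\wedge\ell_i,\psi_i]}\le e^{-[\rho,\psi_{i-1}]}.
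\]
The second inequality is the induction hypothesis together with \eqref{wdual}. The third is \eqref{trunc} with $\ell=\ell_{i-1}$ and $\lambda=\ell_i/\ell_{i-1}$.

Since $(1-e^{-N})^L\ge\frac12$, the case $i=0$ of \eqref{induct} says that $w^L$ attains $(R^L,2^{-j}c,2^{j-1})$. We use this twice. With $j=0$ and \eqref{scale}, $w^L$ attains $(R^L,1,\eta')$, where $\eta'=c^2/2$. With $2^j\in[100c^{-2},200c^{-2})$, it attains $(R^L,c^4,25/\eta')$. Moreover, $\|R^L\|\le HL^{-1/2}\le(c^4)^9$ and $\|R^{2Ln}\|\le Hn^{-1/2}$. So $(\mathrm H_{c^4})$ holds, with both maps equal to $w^L$ and both kernels equal to $R^L$. This proves (a).

\head{Step 4: doubling the mass} Let $M\in[c^{-2},c^{-8}]$ and $|\rho|\ge M$. Put $\rho'=M\rho/|\rho|$, so that $\eta R_1\rho'\le Mc^9\le c$. For $\psi\le c$,
\[
\E e^{-[w_2w_1\rho,\psi]}=\E e^{-[w_1\rho,w_2^*\psi]}\le\E e^{-[\eta R_1\rho',w_2^*\psi]}\le e^{-25[R_2R_1\rho',\psi]}.
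\]
Letting $\psi\uparrow c$ gives $\E e^{-c|w_2w_1\rho|}\le e^{-25cM}$. Hence
\[
\PP\big(|w_2w_1\rho|<2M\big)\le e^{-23cM}\le e^{-23\sqrt M}.
\]
By (a), the same argument applies with $c^4,c^{16},\dots$ in place of $c$. The corresponding ranges of $M$ cover $[c^{-2},\infty)$. Let $w^{(i)}$ be the composition of the doubling maps for $M=2^lc^{-2}$, $0\le l<i$. The probability that some doubling fails is at most $\sum_{l\ge0}\exp(-23\cdot2^{l/2})<1/4$.
\end{proof}

\section{A criterion for survival}\label{S:surv}

Let $t=nh$ and $\rho\in\cK$. Start the chain from $\mu=\sigma\Pi_\rho$, where $\Pi_\rho$ is Poisson with intensity $\rho\,m_*$, and define
\[
S_t\rho=1-e^{-\sigma U_n}\in\cK .
\]
We have $\E e^{-[S_t\rho,\psi]}=\E e^{-\ip{U_n,\sigma\Pi_\psi}}$, with $\Pi_\psi$ independent of the chain. By Lemma \ref{L:dual}, $S_t$ is its own dual. Hence the family $\cW$ of finite compositions of such maps satisfies \eqref{wdual}; the dual is the composition in reverse order.

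Observe that $\sigma\Pi_{S_t\rho}=F_\sigma U_n$ in law. So a composition of maps $S_t$ is just the chain \eqref{chain} with size $\eps_j=\sigma$ at the times where two maps meet.

\subsection{Path integral bounds}

\begin{lemma}\label{L:FK}
For finite measures $\mu,\nu$ and $x_n\in\Gamma$,
\[
\E\big[U_n(x_n)e^{-\ip{U_n,\nu}}\big]\ge\int\mu(dx_0)\int\prod_{i=1}^{n-1}m(dx_i)\prod_{i=1}^nk_h(x_{i-1},x_i)\;\exp\Big(-\ip{\mu,g_0}-\eps\sum_{i=1}^{n-1}g_i(x_i)\Big),
\]
where $g_i=K_{(n-i)h}\nu+\frac\eps2\sum_{i<j<n}k_{(j-i)h}(\cdot,x_j)$.
\end{lemma}

\begin{proof}
For $n=1$ there is equality. For $n\ge2$, write $U=U_{n-1}$. The Mecke formula \cite[Chapter 4]{LP} gives
\begin{align*}
\E\big[U_n(x_n)e^{-\ip{U_n,\nu}}\,\big|\,U\big]
&=e^{-B_\eps(U,K_h\nu)}\int\frac{1-e^{-\eps U(x)}}\eps\,k_h(x,x_n)\,e^{-\eps K_h\nu(x)}\,m(dx)\\
&\ge\int k_h(x,x_n)\,e^{-\eps K_h\nu(x)}\;U(x)e^{-\ip{U,\,K_h\nu+\frac\eps2\delta_x}}\,m(dx),
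\end{align*}
because $1-e^{-z}\ge ze^{-z/2}$. Apply the induction hypothesis to the measure $K_h\nu+\frac\eps2\delta_x$.
\end{proof}

For $t=nh$, put $a_0=a_n=1$ and $a_i=2h$ for $0<i<n$. Define the self-intersection functional
\[
A_t=\frac\kappa2\sum_{0\le i<j\le n}a_ia_j\,k_{(j-i)h}(X_{ih},X_{jh}).
\]

\begin{lemma}\label{L:block}
If $\rho,\psi\in\cK$ are at most $c$, and $2c\,e^{\beta t}(1+2t)\le1$, then
\[
-\log\E e^{-[S_t\rho,\psi]}\ge e^{\beta t-1}\int\rho(x)\,\E_x\big[\psi(X_t)e^{-A_t}\big]\,m_*(dx).
\]
\end{lemma}

\begin{proof}
Let $Z=[S_t\rho,\psi]$. We first reduce the claim to a bound on $\E Z$. By Lemma \ref{L:dual}, for $0\le j<n$,
\[
Z_j:=\E[Z\mid\mu_0,\dots,\mu_j]=\int\psi(y)\,\E'\big[1-e^{-\ip{\mu_j,V^y_{n-j}}}\big]\,m_*(dy),
\]
where $\E'$ averages over an independent chain $V^y$ started from $\sigma\delta_y$. Put $Z_{-1}=\E Z$. Given the past, $\mu_j$ is $\sigma a_j$ times a Poisson process. Since $\E'V^y_l\le\sigma k_{lh}(\cdot,y)$, adding one point increases $Z_j$ by at most $b_j:=a_jce^{\beta t}$. Multiplying the intensity by $q\le1$ multiplies the conditional mean of $Z_j$ by at least $q$, because $1-e^{-qz}\ge q(1-e^{-z})$. Lemma \ref{L:poi} therefore gives
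\[
\E[e^{-sZ_j}\mid\mu_0,\dots,\mu_{j-1}]\le\exp(-se^{-b_j}Z_{j-1})\qquad(0\le s\le1).
\]
Now $Z_{n-1}=Z$ and $\sum_{j<n}b_j\le\frac12$. Hence $\E e^{-Z}\le\exp(-e^{-1/2}\,\E Z)$.

Next, $\E Z\ge\sigma\int\psi(y)\,\E[U_n(y)e^{-\sigma U_n(y)/2}]\,m_*(dy)$. Apply Lemma \ref{L:FK} given $\mu$, with $x_n=y$ and $\nu=\frac\sigma2\delta_y$. The function $g_0$ does not depend on $x_0$, and the Mecke formula gives
\[
\E\big[\mu(dx_0)e^{-\ip{\mu,g_0}}\big]=\sigma\rho(x_0)\,e^{-\sigma g_0(x_0)}\,e^{-[\rho,\,1-e^{-\sigma g_0}]}\,m_*(dx_0).
\]
Here $[\rho,1-e^{-\sigma g_0}]\le c\sigma^{-1}\ip{g_0,1}\le ce^{\beta t}(\frac12+t)\le\frac12$. The remaining exponents add up to $\sigma\sum_{i<n}a_ig_i(x_i)$, which is $A_t$ evaluated on the path $(x_i)$. Since $\sigma^2m_*=m$, we obtain
\[
\E Z\ge e^{\beta t-1/2}\int\rho(x)\,\E_x[\psi(X_t)e^{-A_t}]\,m_*(dx).\qedhere
\]
\end{proof}

\subsection{Starting the renormalization}

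\begin{prop}\label{P:surv}
For each $\vartheta\in(0,1]$ there is $\zeta\in(0,1]$, depending only on $\vartheta$, with the following property. Suppose that
\[
0<t_0\le T_*,\qquad\kappa\,t_0^2\,\pb(\vartheta t_0/100)\le\zeta,\qquad\beta=\kappa\,G^+(t_0)+\vartheta/t_0 .
\]
Then, for some $u_0\in\mathcal C_c^+$, the solution survives with positive probability.
\end{prop}

\begin{proof}
Measuring time in units of $t_0$ multiplies $\alpha,\beta,\sigma$ by $t_0$, and reduces the claim to the case $t_0=1$. With $\tau=\vartheta/100$, we then have
\[
\kappa\Gb(1)\le1,\qquad\kappa\pb(\tau)\le\zeta,\qquad\beta=\kappa G^+(1)+\vartheta\le2 .
\]
Let $1/h$ be a large integer. We verify $(\mathrm H_c)$, with $H$ from Lemma \ref{L:nash}. We often use the bound $h\sum_{1\le l\le t/h}\pb(lh)\le\Gb(t)$.

\head{The spreading map} Consider $A_1$. The pair $(0,n)$ contributes at most $e^2/2$. The other pairs with $i=0$ contribute at most $e^2$, and so do those with $j=n$. The remaining pairs contribute at most $2e^2$. So $A_1\le34$ on \emph{every} path. By Lemma \ref{L:block}, $S_1$ attains $(P_1,\frac1{50},e^{-35})$. By \eqref{scale}, it attains $(P_1,1,\eta)$ with $\eta=e^{-35}/2500$.

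\head{The growth map} Choose, in this order, an integer $T\ge1$, a number $c\le c_0(H)$ and a number $\zeta\le c^9$ such that
\[
e^{\vartheta T-5}(\vartheta/8)^3\ge25/\eta,\qquad2c\,e^{4T}(1+4T)\le1,\qquad(1+2T)^2e^{4T}\zeta\le1 .
\]
All three depend only on $\vartheta$. For a path on $[0,T]$, let
\[
I=2\kappa h^2\sum_{\substack{0\le i<j\le T/h\\(j-i)h\le\tau}}k_{(j-i)h}(X_{ih},X_{jh}).
\]
We have
\begin{equation}\label{double}
\E_x\,p_{lh}(X_{ih},X_{(i+l)h})=\E_x\,p_{2lh}(X_{ih},X_{ih}).
\end{equation}
Hence $\E_xI\le e^{2\tau}\kappa h\sum_{i<T/h}P_{ih}G_1(x)$. Also $\int_0^TP_sG_1\,ds\le TG^+(1)$. By \eqref{riemann}, we get $\sup_x\E_xI\le T(\beta-\frac34\vartheta)$ for small $h$. Call the path \emph{good} if $I\le T(\beta-\frac12\vartheta)$. By Markov's inequality, this has probability at least $\vartheta/8$ from every starting point.

Let $D(x,y)$ be the $m_*$-density of $\PP_x(X_T\in dy,\text{ good})$. It is symmetric, since $I$ is invariant under time reversal. Put
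\begin{gather*}
r(x)=\int D(x,y)\,m_*(dy),\qquad s(z)=\int\frac{D(z,y)}{r(y)}\,m_*(dy),\\
q(x,y)=\int\frac{D(x,z)D(z,y)}{r(x)s(z)r(y)}\,m_*(dz).
\end{gather*}
Then $q$ is the density of a symmetric kernel $Q$. Since $s\ge r\ge\vartheta/8$, the operator $D^2$ has density at least $(\vartheta/8)^3q$.

Now take a path on $[0,2T]$ whose two halves are good. Three kinds of pairs in $A_{2T}$ are not accounted for by the two copies of $I$.
\begin{itemize}
\item Pairs at lag at most $\tau$ that contain an endpoint contribute at most $2e^{2\tau}$.
\item Pairs at lag at most $\tau$ that straddle time $T$ contribute at most $2\tau e^{2\tau}$.
\item Pairs at lag greater than $\tau$ contribute at most $(1+2T)^2e^{4T}\zeta\le1$.
\end{itemize}
So $A_{2T}\le2\beta T-\vartheta T+4$ on such a path. Lemma \ref{L:block} now shows that $S_{2T}$ attains $(Q,c,25/\eta)$.

\head{Conclusion} We have $\|P_1\|=\kappa\pb(1)\le c^9$. Together with Lemma \ref{L:nash}, this gives $(\mathrm H_c)$ for all small $h$, with $w_1=S_1$ and $w_2=S_{2T}$.

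Choose $u_0\in\mathcal C_c^+$ with $[1-e^{-\sigma u_0},1]>c^{-2}$, and let $\rho=1-e^{-\sigma K_hu_0}$. Then $|\rho|\ge c^{-2}$ for small $h$. The map $w^{(i)}$ of Theorem \ref{T3} has a total duration $t_i\ge i$ that does not depend on $h$. Put $n=1+t_i/h$. We have $w^{(i)}\rho=1-e^{-\sigma\widetilde U_n}$, where $\widetilde U$ is the chain started from $u_0$ with some sizes raised from $2\sigma h$ to $\sigma$. By Lemma \ref{L:dual},
\[
\E e^{-\ip{U_n,1}/\sigma}\le\E e^{-\ip{\widetilde U_n,1}/\sigma}\le\E e^{-|w^{(i)}\rho|}\le\tfrac14+e^{-2}<\tfrac12 .
\]
Let $h\to0$. Lemma \ref{L:approx} gives $\PP(u_{t_i}\not\equiv0)\ge\frac12$ for every $i$.
\end{proof}

\section{A criterion for extinction}\label{S:ext}

\begin{prop}\label{P:ext}
Let $t_0>0$, let $N\ge2$ be an integer, and put $T=Nt_0$. If
\begin{equation}\label{extcond}
\beta<\Big(1-\frac1N\Big)e^{-\Theta}\,\kappa\,G^-(t_0),\qquad\text{where }\ \Theta:=16\,e^{\beta T}\kappa\,T\,\Gb(T),
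\end{equation}
then every solution dies out almost surely.
\end{prop}

\begin{proof}
Let $t_0/h$ be an integer and $n=T/h$. We represent the chain by an oriented random graph. Its layers are independent Poisson processes of intensity $\eps^{-2}m$. A point $x$ of one layer is joined to a point $y$ of the next by an independent Poisson number of edges, with mean $\eps^2k_h(x,y)$. Infect each point $y$ of the first layer with probability $1-e^{-\eps U_1(y)}$, and let the infection follow the edges. Giving mass $\eps$ to each infected point of layer $j$ produces $\mu_j$.

Let $r(x)$ be the expected number of points that can be reached in exactly $n$ steps from a point at $x$. We show that $\sup_xr(x)<1$, uniformly in small $h$.

\head{Counting paths} Each reached point is counted once if we give each path the weight $1/\cN$, where $\cN$ is the number of paths with the same endpoints. The multivariate Mecke formula, applied to points and to edges, gives
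\[
r(x)=e^{\beta T}\,\E_x\big[\E(1/\cN\mid X)\big].
\]
On the right, we insert the points $x_i=X_{ih}$, $0\le i\le n$, into successive layers. They receive Poisson edges like all other points, and we also insert one edge from $x_{i-1}$ to $x_i$ for each $i$. Call these points and inserted edges the \emph{spine}. Then $\cN$ counts the paths from $x_0$ to $x_n$.

Fix the spine. A \emph{bypass} is a path between two spine points that uses no spine edge and meets no spine point in between. If $\cB$ is the number of bypasses, then
\[
\frac1\cN\le1-\frac12\mathbf 1_{\{\cB\ge1\}},\qquad\E\cB=\eps^2\sum_{0\le i<j\le n}k_{(j-i)h}(x_i,x_j).
\]
We claim that $\PP(\cB\ge1)\ge e^{-\Theta}\,\E\cB$. Write $\mathbf 1_{\{\cB\ge1\}}$ as the sum of $1/\cB$ over all bypasses, and use the Mecke formula and Jensen's inequality. It is then enough to show that $\E\cB^b\le e^\Theta$, where $\cB^b$ counts the bypasses after the points and edges of an arbitrary bypass $b$ have also been inserted.

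Call a path an \emph{excursion} if it joins two inserted points, uses no inserted edge, and meets no inserted point in between. Each layer has at most two inserted points. So the expected number of excursions from layer $i$ to layer $j$ is at most $4\eps^2e^{\beta T}\pb((j-i)h)$. A bypass is a concatenation of excursions and edges of $b$, and it is determined by its set of excursions; the empty set corresponds to $b$. The numbers of excursions over non-overlapping time intervals are independent. Since $\eps^2=4\kappa h^2$,
\[
\E\cB^b\le\prod_{0\le i<j\le n}\big(1+4\eps^2e^{\beta T}\pb((j-i)h)\big)\le e^{\Theta}.
\]
This proves the claim.

\head{Decay of the mean} Average over the spine, keeping only the pairs with $ih<T-t_0$ and $(j-i)h\le t_0$. By \eqref{double} and \eqref{riemann},
\[
\tfrac12\,\E_x\E[\cB\mid X]\ge\kappa h\sum_{ih<T-t_0}\big(P_{ih}G_{t_0}(x)-\Gb(2h)\big)\ge\kappa(T-t_0)G^-(t_0)-o(1),
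\]
uniformly in $x$. Therefore
\[
\limsup_{h\to0}\,\sup_xr(x)\le r_0:=\exp\big(\beta T-e^{-\Theta}\kappa(T-t_0)G^-(t_0)\big),
\]
and $r_0<1$ by \eqref{extcond}. A union bound gives $\E\mu_{j+n}(\Gamma)\le(\sup r)\,\E\mu_j(\Gamma)$ for $j\ge1$. Lemma \ref{L:approx} and Fatou's lemma then give $\E\ip{u_{lT},1}\le r_0^l\ip{u_0,1}$ for all $l$.

\head{Extinction in finite time} The total mass $M_t=\ip{u_t,1}$ has drift at most $\beta M_t$, and its quadratic variation grows at rate $2\sigma M_t$. So $e^{-\lambda_sM_s}$ is a submartingale if $\lambda>0$ solves $\lambda'=\sigma\lambda^2-\beta\lambda$. If we solve this equation on $[t,t+1]$ and let $\lambda_{t+1}\to\infty$, then $\lambda_t$ stays below a constant $C(\beta,\sigma)$. Hence $\PP(M_{t+1}>0)\le C\,\E M_t$, which tends to $0$ along $t=lT$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S:pf}

\begin{proof}[Proof of Theorem \ref{T1}]
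By Lemmas \ref{L:dual} and \ref{L:approx}, $\PP(u_t\not\equiv0)=\sup_\lambda\E[1-e^{-\lambda\ip{u_t,1}}]$ is non-decreasing in $\beta$. So is the survival probability.

Next we check that the initial condition does not matter. Let $u,u'$ start from non-zero $f,f'\in\mathcal C_c^+$, and let $1/h$ be an integer. Apply Lemma \ref{L:FK} with $n=1/h$ and $\nu=f\,m$. All the $g_i$ are at most $e^\beta(\|f\|_\infty+\sigma\Gb(1))$. Since $1-e^{-z}\ge ze^{-z}$, the chain started from $\mu$ satisfies $\E[1-e^{-\ip{U_{1/h},f}}]\ge C^{-1}\ip{\mu,P_1f}$ when $\mu(\Gamma)\le1$. Now $P_1f$ is bounded below on the support of $f'$. Using monotonicity in $\mu$, we get for every finite $\mu$
\[
\E\big[1-e^{-\ip{U_{1/h},f}}\big]\ge C^{-1}\big(1\wedge\ip{\mu,f'}\big),
\]
with $C$ independent of $\mu$ and $h$. Let $(V_j,\nu_j)$ be the chain started from $\phi\in\mathcal C_c^+$. Taking $\mu=\nu_n$ gives
\[
\E\big[1-e^{-\ip{V_{n+1/h},f}}\big]\ge C^{-1}\,\E\big[1-e^{-\ip{\nu_n,f'}}\big].
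\]
Let $h\to0$ with $nh\to t$. On the right we may replace $\ip{\nu_n,f'}$ by $\ip{\nu_n,K_hf'}=\ip{V_{n+1},f'}$, since $K_hf'\to f'$ uniformly. Lemmas \ref{L:dual} and \ref{L:approx} give $\E[1-e^{-\ip{u_{t+1},\phi}}]\ge C^{-1}\E[1-e^{-\ip{u'_t,\phi}}]$. Let $\phi\uparrow\infty$ and then $t\to\infty$. If $u'$ can survive, then so can $u$. Hence there is a threshold $\beta_c\in[0,\infty]$ common to all initial conditions.

For the upper bound, apply Proposition \ref{P:surv} with $\vartheta=1$ and $t_0=\zeta T_*/100$. Its hypothesis holds because
\[
\kappa\,t_0^2\,\pb(t_0/100)\le100\,\kappa\,t_0\,\Gb(T_*)=\zeta .
\]
So $\beta_c\le2/t_0=(200/\zeta)\,\kappa\Gb(T_*)$.

For the lower bound, apply Proposition \ref{P:ext} with $t_0=T_*$ and $N=2$. If $\beta<\frac12e^{-64e}\kappa G^-(T_*)$, then $\beta T\le1$. Also $\kappa T\Gb(T)\le4$, since $\Gb$ is concave. So $\Theta\le64e$, and \eqref{extcond} holds. This proves \eqref{main}, and with it $0<\beta_c<\infty$.
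\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As $\kappa\to0$ we have $T_*\to\infty$. Fix $\vartheta\in(0,1]$. By \eqref{Tstar} and \eqref{slow},
\[
\kappa\,T_*^2\,\pb(\vartheta T_*/100)=T_*\,\pb(\vartheta T_*/100)/\Gb(T_*)\to0 .
\]
So Proposition \ref{P:surv} with $t_0=T_*$ gives $\beta_c\le\kappa G^+(T_*)+\vartheta\kappa\Gb(T_*)$ for small $\kappa$. Since $\Gb=O(G^+)$ and $\vartheta$ is arbitrary, $\limsup\beta_c/(\kappa G^+(T_*))\le1$.

Now fix $N\ge2$ and take $t_0=T_*/N^2$ in Proposition \ref{P:ext}. For $\beta\le\kappa G^-(t_0)$ we have $\beta T\le1$ and $\Theta\le16e/N$. Thus
\[
\beta_c\ge(1-1/N)\,e^{-16e/N}\,\kappa\,G^-(t_0).
\]
Cutting $[0,T_*]$ into intervals of length $t_0$ gives $G^+(T_*)\le G^+(t_0)+T_*\pb(t_0)$. By \eqref{slow}, it follows that $G^-(t_0)\ge(1-o(1))G^+(T_*)$. Let $\kappa\to0$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proofs of the corollaries]
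Corollary \ref{C1} follows from \eqref{main} and Lemma \ref{L:hom}(a).

For Corollary \ref{C2} we use a classical trichotomy, which rests on theorems of Gromov, Trofimov and Varopoulos. An infinite quasi-transitive graph has linear, quadratic or at least cubic volume growth. In these three cases, for $t\ge1$,
\[
p_t(x,x)\asymp t^{-1/2},\qquad p_t(x,x)\asymp t^{-1},\qquad p_t(x,x)=O(t^{-3/2}).
\]
See \cite[Sections 5 and 14]{Woess} for random walks, and \cite{CSC} for the transfer under rough isometries. By Lemma \ref{L:hom}(b), $\pb$ obeys the same estimates and $G^-\asymp\Gb$. In the first case $T_*\asymp\kappa^{-2/3}$, and \eqref{main} gives (i). In the other two cases \eqref{slow} holds, so $\beta_c\sim\kappa\,\pi(G_{T_*})$. In the second case $T_*\asymp1/(\kappa\log(1/\kappa))$, so that $G_{1/\kappa}-G_{T_*}=O(\log\log(1/\kappa))$, which gives (ii). In the third case $G_t\to\mathcal R/\alpha$ uniformly, which gives (iii).
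\end{proof}

\section{Appendix}

\subsection{Solutions to the SPDE and proof of Lemma \ref{L:approx}}

We work on a bounded time interval. Constants may depend on this interval, on $\Gamma$ and on all the data, but not on $h$.

\head{Moments} Let $(V_j,\nu_j)$ be the chain started from $\phi\in\mathcal C_c^+$. For $j\ge1$, write $\nu_j=(V_j-J_j)m+\xi_j$, where
\[
J_j=V_j-\eps^{-1}(1-e^{-\eps V_j})\in[0,\sigma hV_j^2],\qquad J_j=\sigma hV_j^2+O(h^2V_j^3).
\]
Given the past, $\xi_j$ is $\eps$ times a compensated Poisson measure, and $\ip{\xi_j,f}$ has variance $\eps\ip{V_j-J_j,f^2}$. For $t\in(jh,(j+1)h]$, put $v_t=K_{t-jh}\nu_j$. Then $v_{jh}=V_j$, and
\begin{equation}\label{dmild}
v_t=K_t\phi+\sum_{1\le i<t/h}K_{t-ih}(\xi_i-J_i).
\end{equation}
Drop the terms $-J_i\le0$, and apply Kunita's moment inequality for compensated Poisson integrals \cite[Section 4.4]{App}. For $q\ge1$, with $k^{(i)}=k_{(j-i)h}(x,\cdot)$, this gives
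\[
\E V_j(x)^{2q}\le C\,(K_{jh}\phi(x))^{2q}+C\,\E\Big(\sum_{i<j}\eps\ip{V_i,(k^{(i)})^2}\Big)^q+C\,\E\sum_{i<j}\eps^{2q-1}\ip{V_i,(k^{(i)})^{2q}}.
\]
We have $k_s^2\le C\pb(s)p_s$ and $h\sum_l\pb(lh)\le C$. Start from $\E V_j\le K_{jh}\phi$, and use Jensen's inequality and induction over $q=1,2,4,\dots$. The same argument applies to \eqref{mild}, with the Burkholder--Davis--Gundy inequality. For every $q\ge1$ we obtain
\begin{equation}\label{mom}
\E V_j(x)^q\le C_qP_{jh}\phi(x),\qquad\E u_t(x)^q\le C_qP_tu_0(x).
\end{equation}
The right sides are bounded in both $L^1(m)$ and $L^\infty(m)$.

\head{Increments} Compare \eqref{dmild} at two points at space-time distance at most $\varrho$, with both times in $h\mathbb N$. Split the sum at a time lag $l\ge\varrho$. By Kunita's inequality and \eqref{mom}, the terms with smaller lag have total $L^q(\PP)$ norm $O(l^{1/4})$. For the other terms, the two kernels differ by $O(l^{-C}\varrho^{1/C})$ in $L^1\cap L^\infty$, by \eqref{gauss}--\eqref{holder}. Their contributions differ by the same order in $L^q(\PP)$. Taking $l$ to be a small power of $\varrho$ shows that $V_j-K_{jh}\phi$ is H\"older continuous in $L^q(\PP)$, uniformly in $h$, with an exponent independent of $q$. The same holds for $u_t-K_tu_0$.

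At a time $jh+s$ with $0<s\le h$, only the term $K_s\xi_j$ needs separate treatment. Its variance is at most $Ch\pb(s)$. As $K_t\phi$ and $K_tu_0$ are uniformly continuous, and $\int_0^h\pb\to0$, we conclude that
\begin{equation}\label{incr}
\sup_j\frac1h\int_0^h\sup_x\E|K_s\nu_j(x)-V_{j+1}(x)|^2\,ds\to0,\qquad\sup_{|t-t'|\le h}\,\sup_x\E|u_t(x)-u_{t'}(x)|^2\to0 .
\end{equation}

\head{Existence} Take $\phi=u_0$, and interpolate $V$ linearly in time. By Kolmogorov's criterion, these fields are tight for locally uniform convergence. Let $f=P_sg$ with $s>0$ and $g$ continuous with compact support. The process
\[
\ip{V_j,f}-\sum_{1\le i<j}\big(\ip{V_i,K_hf-f}-\ip{J_i,K_hf}\big)
\]
is a martingale with bracket $2\sigma h\sum_{1\le i<j}\ip{V_i-J_i,(K_hf)^2}$. By \eqref{mom} we may pass to the limit. For any limit point $u$,
\[
\ip{u_t,f}-\int_0^t\big(\ip{u_r,(\alpha\Delta+\beta)f}-\sigma\ip{u_r^2,f}\big)\,dr
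\]
is a continuous martingale with bracket $2\sigma\int_0^t\ip{u_r,f^2}\,dr$. These martingales define an orthogonal martingale measure, which equals $\sqrt{2\sigma u}\,W$ for a white noise $W$ on an enlarged space, as in \cite{KS}. Using the test functions $K_{t-r}g$ and letting $g\to\delta_x$ yields \eqref{mild}.

\head{Convergence} Let $u$ be any solution, independent of the chain $V$ started from $\phi\in\mathcal C_c^+$. Put
\[
y_j=\E e^{-\ip{u_{(n-j)h},\nu_j}},\qquad\Phi(f,g)=e^{-\ip{f,g}}\ip{fg,f+g}.
\]
Fix $j<n$ and let $t'=(n-j-1)h$. By \eqref{mild}, the process $\ip{u_{t'+r},g_r}$, with $g_r=K_{h-r}\nu_j$ and $0\le r\le h$, has drift $-\sigma\ip{u_{t'+r}^2,g_r}$ and quadratic variation rate $2\sigma\ip{u_{t'+r},g_r^2}$. It\^o's formula gives
\[
y_j=\E e^{-\ip{u_{t'},V_{j+1}}}+\sigma\int_0^h\E\,\Phi(u_{t'+r},g_r)\,dr .
\]
On the other hand, Taylor's formula gives
\[
e^{-B_\eps(f,g)}=e^{-\ip{f,g}}+\sigma h\,\Phi(f,g)+O(h^2)\big(\ip{fg,(f+g)^2}+\ip{fg,f+g}^2\big).
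\]
By \eqref{B} and \eqref{mom}, therefore,
\[
y_{j+1}=\E e^{-\ip{u_{t'},V_{j+1}}}+\sigma h\,\E\,\Phi(u_{t'},V_{j+1})+O(h^2).
\]
To compare the two expressions, note that
\[
|\Phi(f',g')-\Phi(f,g)|\le\|f'^2g'-f^2g\|_1+\|f'g'^2-fg^2\|_1+\ip{fg,f+g}\big(1\wedge\|f'g'-fg\|_1\big).
\]
Take $f=u_{t'}$, $f'=u_{t'+r}$, $g=V_{j+1}$ and $g'=g_r$. Change one factor at a time, and use the independence of $u$ and $V$. The factor that changes is controlled uniformly in $x$ by \eqref{incr}, and the other has an integrable mean by \eqref{mom}. So the three $L^1$ norms tend to $0$ in mean, on average over $r\in[0,h]$. The factor $\ip{fg,f+g}$ is bounded in $L^2(\PP)$.

Hence $y_j-y_{j+1}=o(h)$ uniformly in $j$, and $y_0-y_n\to0$. Now $y_0\to\E e^{-\ip{u_t,\phi}}$. By Lemma \ref{L:dual},
\[
y_n=\E e^{-\ip{u_0,V_n}}+O(h)=\E e^{-\ip{U_n,\phi}}+O(h).
\]
This proves the lemma for $\phi\in\mathcal C_c^+$. It extends to bounded continuous $\phi\ge0$ because $\E U_n\le K_{nh}u_0$ and $\E u_t\le K_tu_0$. \qed

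\subsection{Open problems}

\begin{problem}[Disordered networks]\label{P1}
A supercritical percolation cluster in $\ZZ^d$ with $p<1$ contains arbitrarily long unbranched paths. These dominate $\pb$, so the upper bound in \eqref{main} has order $\kappa^{2/3}$. For $d\ge3$, is $\beta_c$ asymptotic to $\kappa/\alpha$ times the mean resistance from a typical point to infinity?
\end{problem}

\begin{problem}[Local survival]
Let $\lambda_0$ be the bottom of the spectrum of $-\alpha\Delta$. Since $\E u_t\le K_tu_0$, the mean density tends to zero when $\beta<\lambda_0$. If $\lambda_0>0$ and $\kappa$ is small, Theorem \ref{T1} gives $\beta_c<\lambda_0$, so the infection can survive while vanishing locally in mean. By how much does the threshold for local survival exceed $\lambda_0$ as $\kappa\to0$?
\end{problem}

\end{document}
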